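\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=28mm,right=28mm,top=30mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\LARGE Fractional-diffusion-advection limit of a kinetic model:\\[2mm] optimal rate and rough turning kernels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\noindent{\bf Abstract.} The fractional-diffusion-advection limit of a kinetic model with a fat-tailed equilibrium of index $1<\alpha<2$ and a small bias is shown to hold strongly for every bounded measurable turning kernel. The optimal $L^2$ convergence rate is determined for each $\alpha$ and each admissible equilibrium. It is $\eps^{\alpha-1}|\log\eps|^{1/2}+|D|\eps^{2-\alpha}$, with an explicit constant $D$, and the logarithm disappears for kernels that are H\"older continuous in space. Convergence in $L^1$ is proved for unbounded kernels, up to and including the scaling critical integrability, beyond which it fails. As an application, a fractional Keller--Segel system is obtained with a rate, for as long as its solution stays bounded.

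\section{Introduction}

This paper determines how fast, and for which turning kernels, the solution $f_\eps(x,v,t)$, $x,v\in\R^N$, $t\ge0$, of
\begin{equation}\label{kin}
\eps^\alpha\partial_tf_\eps+\eps v\cdot\nabla_xf_\eps=Q_0(f_\eps)+\eps^{\alpha-1}Q_1(f_\eps)\,,\qquad f_\eps(t=0)=f^{in}\,,
\end{equation}
approaches its macroscopic limit as $\eps\to0$. The relaxation operator and the turning operator are
\begin{gather*}
Q_0(f)=\rho_fM-f\,,\qquad \rho_f=\int f\dd v\,,\\
Q_1(f)=\int\left[\Phi(v,v',x,t)Mf'-\Phi(v',v,x,t)M'f\right]\dd v'\,,
\end{gather*}
where a prime on a function means evaluation at $v'$. The equilibrium $M$ is a positive, radial probability density with
\begin{equation}\label{tail}
M(v)=\gamma|v|^{-N-\alpha}\quad\mbox{for }|v|\ge1\,,\qquad 1<\alpha<2\,,\quad\gamma>0\,.
\end{equation}
Thus velocities jump from $v'$ to $v$ at the rate $(1+\eps^{\alpha-1}\Phi)M(v)$. In models of chemotaxis the tail of $M$ accounts for long runs of the cells, and $\Phi=\Phi(v,v',c(x,t))$ for their response to a chemical gradient $c$. The expected limit is $\rho M$, where
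\begin{equation}\label{macro}
\partial_t\rho+\nabla_x\cdot(\rho u)+A(-\Delta)^{\alpha/2}\rho=0\,,\qquad\rho(t=0)=\rho^{in}:=\rho_{f^{in}}\,,
\end{equation}
$$
A=\gamma\int\frac{w_1^2|w|^{-N-\alpha}}{1+w_1^2}\dd w\,,\qquad u(x,t)=\int vQ_1(M)\dd v\,.
$$

Without bias, the fractional diffusion limit is due to Mellet, Mischler and Mouhot \cite{MMM} and to Mellet \cite{Mel}; see \cite{JKO} for a probabilistic approach and \cite{Dec} for general cross sections. In that setting strong convergence was obtained in \cite{BMP}, and rates by Bouin and Mouhot \cite{BM} and, in Lebesgue norms and uniformly in time, by Ca\~nizo, Mischler and Tassi \cite{CMT}.

The biased model \eqref{kin} is that of Aceves-S\'anchez and Schmeiser \cite{AS}, whose work is the closest to this one. They prove weak* convergence, without a rate, for nonnegative data in $L^2(\mathrm dv\dd x/M)$ with finite mass and first velocity moment. They require $c$ to be Lipschitz in $(x,t)$, and $(1+|v|+|v'|)\Phi$ to be bounded and Lipschitz in $c$. For constant $c$, the decay of $\Phi$ may be replaced by boundedness and a cancellation condition. The basic example $\Phi=c(x,t)\cdot v/|v|$ is therefore covered only for constant $c$. Weak convergence for a drift caused by a Lipschitz acceleration field was proved by Aceves-S\'anchez and Mellet \cite{AM}, and fractional Keller--Segel systems were derived from kinetic models by Bellouquid, Nieto and Urrutia \cite{BNU}. We know of no earlier rate for \eqref{kin} with a bias.

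Regularity and decay of $\Phi$ enter \cite{AS} through an entropy estimate, in which the equilibrium of the full collision operator is differentiated along characteristics. Here $Q_1(f_\eps)$ is treated instead as a source for the unbiased equation, whose solution operator gains a factor $\eps t^{-1/\alpha}$ on functions with vanishing velocity average. This is a kinetic version of the gradient estimate behind the perturbation theory of Bogdan and Jakubowski \cite{BJ}. Its proofs use the Fourier symbol of \cite{MMM}, the test function of \cite{Mel}, and the Poisson representation also employed in \cite{CMT}. The exact power of the logarithm comes from two square function estimates.

Let $X=L^2(\mathrm dv\dd x/M)$ and $\la v\ra=1+|v|$. Let $P_t$ be the Fourier multiplier $e^{-At|k|^\alpha}$, with kernel $G_t(x)=t^{-N/\alpha}G_1(t^{-1/\alpha}x)$. We recall that $0<G_1\le C\la x\ra^{-N-\alpha}$ and $\nabla G_1\in L^1\cap L^\infty$ (see \cite{BJ}). Solutions of \eqref{macro} are understood in the mild sense,
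\begin{equation}\label{mild}
\rho(t)=P_t\rho^{in}-\int_0^t\nabla_x\cdot P_{t-s}(\rho u)(s)\dd s\,.
\end{equation}
For bounded $\Phi$, Picard iteration solves \eqref{kin} uniquely in $X$ and in $L^1$, and \eqref{mild} uniquely in $L^2$ and in $L^1$. The rate depends on
$$
D=\frac1N\int_{|v|<1}|v|^2\left(M-\gamma|v|^{-N-\alpha}\right)\dd v\,,\qquad
\kappa=\begin{cases}\min\{\alpha-1,2-\alpha\}&\mbox{if }D\ne0\,,\\ \alpha-1&\mbox{if }D=0\,.\end{cases}
$$
We set $\omega(r)=1$ for $r>1$ and, for $0<r\le1$,
$$
\omega(r)=\begin{cases}r^\kappa&\mbox{if }\kappa<\alpha-1\,,\\ r^{\kappa}(1+|\log r|)^{1/2}&\mbox{if }\kappa=\alpha-1\,.\end{cases}
$$
A time $T>0$ is fixed throughout. The main result is the following.

\begin{theorem}\label{T1}
Let $\Phi$ be measurable with $|\Phi|\le K$.
\begin{itemize}
\item[(i)] There is a constant $C$, depending only on $M$, $K$ and $T$, such that
\begin{equation}\label{rate}
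\|f_\eps(t)-\rho(t)M\|_X\le C\,\omega\big(\eps t^{-1/\alpha}\big)\|f^{in}\|_X
\end{equation}
for all $f^{in}\in X$, $0<\eps\le1$ and $0<t\le T$.
\item[(ii)] If $\Phi$ is H\"older continuous in $x$, uniformly in $(v,v',t)$, then \eqref{rate} holds with $\min\{1,r^\kappa\}$ in place of $\omega(r)$, and with $C$ depending also on the H\"older exponent and norm.
\item[(iii)] For every $f^{in}\in L^1(\mathrm dv\dd x)$, $f_\eps(t)\to\rho(t)M$ in $L^1(\mathrm dv\dd x)$, uniformly on compact subsets of $(0,T]$.
\end{itemize}
\end{theorem}

All kernels admitted in \cite{AS} fall under (ii). Since $\omega$ is bounded, \eqref{rate} contains the weak* convergence proved there. Neither of the two rates can be improved.

\begin{theorem}\label{T2}
For every $N$, $\alpha$ and $M$ as above there are a Schwartz function $\rho^{in}\ge0$ and a kernel with $|\Phi|\le1$, both independent of $\eps$, such that for $f^{in}=\rho^{in}M$
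$$
\liminf_{\eps\to0}\ \omega(\eps)^{-1}\|\rho_{f_\eps}(1)-\rho(1)\|_{L^2}>0\,.
$$
With $\eps^\kappa$ in place of $\omega(\eps)$, this holds for a kernel that is uniformly Lipschitz in $x$.
\end{theorem}

A lower bound on $\Phi$ is needed for the jump rates to be nonnegative, but an upper bound is not. For unbounded $\Phi$ and small $\eps$, we define $f_\eps$ as usual by the collision series, obtained by integrating along characteristics and iterating on the gain term. This solution operator preserves positivity and does not increase the $L^1$ norm.

\begin{theorem}\label{T3}
Let $M$ be bounded, $0\le\beta<\alpha-1$, and let $\Phi$ be measurable with
\begin{equation}\label{unb}
-K\le\Phi\le(K+b(x,t))\la v\ra^\beta\la v'\ra^\beta\,,\qquad 0\le b\in L^q(0,T;L^p(\mathrm dx))\,,\quad 1\le p,q<\infty\,.
\end{equation}
If
\begin{equation}\label{LPS}
\frac Np+\frac\alpha q\le\alpha-1\,,
\end{equation}
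then for every $f^{in}\in L^1$ equation \eqref{mild} has a unique solution belonging to $L^r(0,T;L^1\cap L^{p'})$ for some $r>q'$. It lies in $C([0,T];L^1)$, and the conclusion of Theorem \ref{T1} (iii) holds. If \eqref{LPS} is violated, that conclusion fails for some kernel satisfying \eqref{unb} with $\beta=0$.
\end{theorem}

Here $p'$ and $q'$ are the conjugate exponents. The range of $\beta$ is also optimal, since the integral defining $u$ diverges for $\Phi=(v_1)_+^{\alpha-1}$. With strict inequality, \eqref{LPS} is the stable version of the Krylov--R\"ockner condition, under which Euler schemes for stochastic differential equations were analysed in \cite{FJM}.

Because the constant in \eqref{rate} sees only a bound for $\Phi$, the field may depend on the solution.

\begin{theorem}\label{T4}
Let $\Phi=\Phi(v,v',c)$ be measurable, and bounded and Lipschitz in $c$ on bounded sets of $c$, uniformly in $(v,v')$. Let $W\in L^1(\mathrm dx)^N$, and let $f^{in}\in X$ with $f^{in}/M$ bounded. Suppose that $\rho\in L^\infty(0,T;L^2\cap L^\infty)$ solves \eqref{mild} with $c=W*\rho$. Then, for small $\eps$, problem \eqref{kin} with $c=W*\rho_{f_\eps}$ has a solution in $C([0,T];X)$, unique among those with $f_\eps/M$ bounded, and
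$$
\|f_\eps(t)-\rho(t)M\|_X\le Ct^{-\kappa/\alpha}\omega(\eps)\,,\qquad0<t\le T\,.
$$
\end{theorem}

For $\Phi=c\cdot v/|v|$ one has $u=Bc$ with $B=\frac1N\int|v|M\dd v$. The choice $c=\nabla(1-\Delta)^{-1}\rho$ then gives the parabolic-elliptic fractional Keller--Segel system. We do not address rates in $L^1$, the endpoints $p=\infty$ and $q=\infty$ of the critical line in \eqref{LPS}, or leading order operators other than $Q_0$.

Section 2 explains the rate formally, and Section 3 contains bounds for the unbiased equation, uniform in $\eps$. Theorems \ref{T1}--\ref{T4} are proved in Sections 4--7, in this order.

\section{Formal asymptotics of a model without drift}

From now on $\delta=\eps^{\alpha-1}$ is the size of the bias, $\vt=\eps^\alpha$ is the mean free time, and $\eta(r)=\min\{1,r\}$. As in \cite{MMM,AS}, the unbiased dynamics at the frequency $k$ is governed by $a(\eps k)/\vt$, where
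$$
a(\xi)=1-\int\frac{M\dd v}{1+iv\cdot\xi}=\int\frac{(v\cdot\xi)^2}{1+(v\cdot\xi)^2}M\dd v\,.
$$
With $\gamma|v|^{-N-\alpha}$ in place of $M$, the last integral equals $A|\xi|^\alpha$. The difference is an integral over $|v|<1$, and therefore
\begin{equation}\label{aexp}
a(\xi)=A|\xi|^\alpha+D|\xi|^2+O(|\xi|^4)\,.
\end{equation}
Since $a<1$ increases with $|\xi|$, it is comparable to $\eta(|\xi|)^\alpha$. Now consider
\begin{equation}\label{simple}
\Phi=c(x,t)\chi(v)\,,\qquad\chi=m_0-\one_{|v|<1}\,,\qquad m_0=\int_{|v|<1}M\dd v\in(0,1)\,,
\end{equation}
with a scalar field $c$. As $\chi$ is even and $\int\chi M\dd v=0$, we have $Q_1(f)=c\rho_f\chi M$ and $u=0$.

The rest of this section is only a motivation. The bias \eqref{simple} multiplies the tail of the outgoing velocity distribution by $1+\delta m_0c$. This suggests for $\rho_\eps=\rho_{f_\eps}$ the approximate equation
$$
\partial_t\rho_\eps+A(-\Delta)^{\alpha/2}\big[(1+\delta m_0c)\rho_\eps\big]-D\eps^{2-\alpha}\Delta\rho_\eps\approx0\,.
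$$
The last term causes an error of order $|D|\eps^{2-\alpha}$. At time $1$ the bias causes the error
$$
-\delta m_0A\int_0^1(-\Delta)^{\alpha/2}P_{1-s}(c\rho)(s)\dd s\,.
$$
If $c$ oscillates with frequency $2^j$ while $1-s\approx2^{-j\alpha}$, each scale $1\le2^j\le1/\eps$ contributes a term of size $\delta$. These terms are orthogonal, so their sum has size $\delta|\log\eps|^{1/2}$.

\section{Uniform bounds}

The letters $C$ and $\nu$ denote large and small positive constants, independent of $\eps\in(0,1]$, which may change from line to line. A hat denotes the unitary Fourier transform in $x$, and $\star$ denotes convolution in time over $(0,t)$. We put
$$
\ell_\sigma(t)=t^{-(1+\sigma)/\alpha}\quad(0\le\sigma<\alpha-1)\,,\qquad e_\eps(t)=\vt^{-1}e^{-t/(2\vt)}\,,
$$
and note that $\delta e_\eps\le C\ell_0$. The following elementary inequalities will be used repeatedly:
\begin{gather}
\int\la v\ra\eta(r\la v\ra)M\dd v\le C\eta(r)^{\alpha-1}\,,\qquad\int\eta(r\la v\ra)^2M\dd v\le C\eta(r)^\alpha\,,\label{E1}\\
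\eta(r|k|)^\sigma e^{-\nu\tau|k|^\alpha}\le C\eta(r\tau^{-1/\alpha})^\sigma e^{-\nu\tau|k|^\alpha/2}\qquad(0<\sigma\le1)\,,\label{E2}\\
\int_0^t\mu e^{-\mu(t-s)}s^{-\sigma}\dd s\le C_\sigma t^{-\sigma}\qquad(\mu>0,\ 0\le\sigma<1)\,.\label{E3}
\end{gather}
They follow, respectively, from \eqref{tail}, from $\eta(rs)\le\eta(r)(1+s)$, and by splitting the integral at $t/2$. We also use the singular Gronwall lemma \cite[Lemma 7.1.1]{Hen} in this form: for nonnegative $y,y_0\in L^1(0,T)$,
\begin{equation}\label{Gron}
y\le y_0+C\ell_0\star y\qquad\mbox{implies}\qquad\ell_0\star y\le C'\ell_0\star y_0\,.
\end{equation}

Let $S(t)$ be the solution operator of \eqref{kin} with $\Phi=0$. It is a contraction in $X$, in $L^1$, and for the norm $\|f/M\|_\infty$. For bounded $\Phi$, Duhamel's formula reads
\begin{equation}\label{Duh}
f_\eps(t)=S(t)f^{in}+\frac1\eps\int_0^tS(t-s)Q_1(f_\eps)(s)\dd s\,.
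\end{equation}
Integration along characteristics gives $S(t)g=S^0(t)g+MH(t)g$, with
$$
S^0(t)g=e^{-t/\vt}g(x-\eps vt/\vt,v)\,,\qquad H(t)g=\int_0^{t/\vt}e^{-z}\rho_{S(t-\vt z)g}(x-\eps zv)\dd z\,.
$$

\begin{lemma}\label{L1}
For $g\in X$ put $\xi=\eps k$, $y_g=\int(1+iv\cdot\xi)^{-1}\hat g\dd v$ and $\cN_g=\int\eta(|v||\xi|)|\hat g|\dd v$. Then $|y_g-\hat\rho_g|\le\cN_g$ and, for $t>0$,
$$
\left|\widehat{H(t)g}(k,v)-e^{-a(\xi)t/\vt}y_g\right|\le C\eta(\la v\ra|\xi|)\big(|\hat\rho_g|+\cN_g\big)e^{-\nu t|k|^\alpha}+Ce^{-\nu t/\vt}\int|\hat g'|\dd v'\,.
$$
The same holds with $e^{-At|k|^\alpha}$ in place of $e^{-a(\xi)t/\vt}$, if $|D|\eta(|\xi|)^{2-\alpha}$ is added to $\eta(\la v\ra|\xi|)$.
\end{lemma}

\begin{proof}
The first claim follows from $|v\cdot\xi|/|1+iv\cdot\xi|\le\eta(|v||\xi|)$. Fix $k$ and use the time variable $s=t/\vt$. The function $F=\widehat{S(t)g}$ and its integral $r=\int F\dd v$ satisfy $\partial_sF+(1+iv\cdot\xi)F=rM$, so that
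\begin{equation}\label{Fh}
F=e^{-s(1+iv\cdot\xi)}\hat g+Mh\,,\qquad h=\widehat{H(t)g}=\int_0^se^{-z(1+iv\cdot\xi)}r(s-z)\dd z\,.
\end{equation}

Let first $|\xi|\le\xi_0$, with $\xi_0$ small. Then $a\le1/2$ and $a\le C|\xi|$. The moment $y=\int(1+iv\cdot\xi)^{-1}F\dd v$ satisfies $\partial_sy=-ar$ and $y(0)=y_g$. Fix $s_1>0$ and let $R=\sup_{s\le s_1}e^{as/2}|r(s)|$. For $s\le s_1$, \eqref{Fh} gives
$$
|r-y|\le\int\eta(|v||\xi|)|F|\dd v\le\cN_ge^{-s}+C|\xi|Re^{-as/2}\,.
$$
Integrating $\partial_sy+ay=a(y-r)$, we deduce
\begin{equation}\label{rest}
|r-e^{-as}y_g|\le\cN_ge^{-s}+C|\xi|(\cN_g+R)e^{-as/2}\,.
\end{equation}
For small $\xi_0$ this implies $R\le C(|\hat\rho_g|+\cN_g)$, independently of $s_1$. We insert \eqref{rest} into the formula for $h$ and use
$$
\int_0^se^{-z(1+iv\cdot\xi)}e^{-a(s-z)}\dd z=\frac{e^{-as}-e^{-s(1+iv\cdot\xi)}}{1-a+iv\cdot\xi}\,,\qquad\left|\frac1{1-a+iv\cdot\xi}-1\right|\le C\eta(\la v\ra|\xi|)\,.
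$$
This proves the main estimate. Its variant follows because, by \eqref{aexp},
$$
|e^{-as}-e^{-As|\xi|^\alpha}|\le C(|D||\xi|^{2-\alpha}+|\xi|)e^{-\nu s|\xi|^\alpha}\,.
$$

Now let $|\xi|\ge\xi_0$. Since $M$ is a probability density, $\varphi(z)=\sup_{|\xi|\ge\xi_0}|\int e^{-izv\cdot\xi}M\dd v|<1$ for all $z>0$. Hence $\int_0^\infty e^{(\nu-1)z}\varphi(z)\dd z<1$ for small $\nu$. By \eqref{Fh},
$$
|r(s)|\le e^{-s}\int|\hat g|\dd v+\int_0^se^{-z}\varphi(z)|r(s-z)|\dd z\,,
$$
so $|r|$ and $|h|$ are at most $Ce^{-\nu s}\int|\hat g|\dd v$. The same bound holds for $e^{-as}|y_g|$ and $e^{-As|\xi|^\alpha}|y_g|$.
\end{proof}

A first velocity moment is needed to control the flux. We truncate it, so that it is finite on all of $X$:
$$
\|g\|_*=\|g\|_X+\int w_\eps(v)\|g(\cdot,v)\|_{2}\dd v\,,\qquad w_\eps=\min\{\la v\ra,1/\eps\}\,.
$$
If $\rho_g=0$, then $|y_g|\le\cN_g\le\eps(1+|k|)\int w_\eps|\hat g|\dd v$. Moreover $e^{-\nu t/\vt}\le C\eps t^{-1/\alpha}$. By Lemma \ref{L1} and Minkowski's inequality, $\sup_v\|H(t)g(\cdot,v)\|_2\le C\eps t^{-1/\alpha}\|g\|_*$ for $t\le1$. Therefore
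\begin{equation}\label{grad}
\|S(t)g\|_*\le C\eps t^{-1/\alpha}\|g\|_*\qquad\mbox{if }\rho_g=0\,,\quad0<t\le1\,.
\end{equation}

The next two lemmas are needed only in Sections 6 and 7. In both, either $p=\infty$, or $M$ is bounded and $N/p<\alpha-1$. Let $\pi_t$ be the probability density for which $\rho_{S(t)(\phi M)}=\pi_t*\phi$ for all $\phi=\phi(x)$.

\begin{lemma}\label{L2}
For $y\in\R^N$ and $t>0$, we have $\|\pi_t(\cdot-\eps y)-\pi_t\|_{p'}\le C\eps\la y\ra\ell_{N/p}(t)$.
\end{lemma}

\begin{proof}
By scaling we may take $\eps=1$. Let a Poisson process of rate one cut $[0,t]$ into intervals of lengths $\tau_0,\dots,\tau_n$, and let $M_\tau=\tau^{-N}M(\cdot/\tau)$. The collision series gives
$$
\pi_t=\mathbb E\left[M_{\tau_0}*\dots*M_{\tau_n}\right]\,.
$$
Some $\tau_j$ is at least $t/(n+1)$. Hence $\|\pi_t\|_\infty\le C(1+t^{-N})$ if $M$ is bounded. For $t\le1$ we get $\|\pi_t\|_{p'}\le Ct^{-N/p}\le C\ell_{N/p}(t)$, which suffices.

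For $t\ge1$ we use the classical splitting device of Doeblin and Nummelin. There is $\nu_0\in(0,1)$ with $M_\tau*M_{\tau'}\ge\nu_0G_1$ for all $\tau,\tau'\in[1,3]$. To see this, restrict $\int M_\tau(z)M_{\tau'}(x-z)\dd z$ to $3\le|z|\le4$, $z\cdot x\le0$, where \eqref{tail} applies to both factors.

Consider $\lfloor t/5\rfloor$ disjoint blocks of length $5$ in $[0,t]$. Call a block good if it contains exactly three Poisson points, one in each of its first, third and fifth unit intervals. A good block contributes a factor $M_\tau*M_{\tau'}$ with $\tau,\tau'\in[1,3]$. This factor is a convex combination of $G_1$, with weight $\nu_0$, and another probability density. We choose between the two by independent coin tosses. The number of factors $G_1$ is then binomial with parameters $\lfloor t/5\rfloor$ and $\nu_0e^{-5}$. By Hoeffding's inequality it is at least $\nu t$, except with probability at most $Ce^{-\nu t}$. Consequently
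$$
\pi_t=G_{\nu t}*\mu_t+r_t\,,\qquad0\le r_t\le\pi_t\,,\quad\|r_t\|_1\le Ce^{-\nu t}\,,
$$
with a nonnegative measure $\mu_t$ of mass at most one. The first part contributes at most $|y|\|\nabla G_{\nu t}\|_{p'}\le C|y|\ell_{N/p}(t)$. The norm $\|r_t\|_{p'}$ decays exponentially, by interpolation.
\end{proof}

We write $\|g\|_{1,1}=\iint\la v\ra|g|\dd v\dd x$.

\begin{lemma}\label{L3}
Let $g=g(x,v,t)$ satisfy $\rho_g=0$. Let $d(t)=\eps^{-1}\int_0^tS(t-s)g(s)\dd s$, let $d^0$ be the same integral with $S^0$ in place of $S$, and let $d^1=d-d^0$. With $y=e_\eps\star\|g\|_{1,1}$,
$$
\|d^0\|_{1,1}\le\delta y\,,\qquad\|\rho_{d^1}\|_{p'}\le C\ell_{N/p}\star y\,,\qquad\|d\|_{L^1}\le\delta y+C\ell_0\star y\,.
$$
Moreover $\|d/M\|_\infty\le C\ell_0\star\|g/M\|_\infty$.
\end{lemma}

\begin{proof}
The first bound is immediate. The function $d^1$ solves the unbiased equation with the source $\rho_{d^0}M$, whence
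\begin{equation}\label{d1}
\rho_{d^1}(t)=\frac1\vt\int_0^t\pi_{t-s}*\rho_{d^0}(s)\dd s\,,\qquad d^1=M\int_0^{t/\vt}e^{-z}\rho_d(x-\eps zv,t-\vt z)\dd z\,.
\end{equation}
Since $\rho_g=0$,
$$
\pi_\tau*\rho_{d^0}(s)=\delta\int_0^{s/\vt}e^{-z}\int\left[\pi_\tau(\cdot-\eps zv)-\pi_\tau\right]*g(\cdot,v,s-\vt z)\dd v\dd z\,.
$$
By Lemma \ref{L2}, this has $L^{p'}$ norm at most $C\vt\ell_{N/p}(\tau)y(s)$, which gives the second bound. The third follows from $\|d^1\|_{L^1}\le e_\eps\star\|\rho_d\|_1$, from $\delta e_\eps\le C\ell_0$, and from \eqref{E3}. For the last one, use Lemma \ref{L2} with $p'=1$ and $|g|\le M\|g/M\|_\infty$ in the same formulas.
\end{proof}

\section{Rigorous asymptotics for bounded $\Phi$}

In this section we prove Theorem \ref{T1}. The function $f_\eps(Lx,v,L^\alpha t)$ solves \eqref{kin} with the parameter $\eps/L$ and the kernel $L^{\alpha-1}\Phi(v,v',Lx,L^\alpha t)$, and \eqref{macro} transforms accordingly. For $L^\alpha\le T$ the new kernels obey uniform bounds, including the H\"older bounds in (ii). It therefore suffices to prove (i) and (ii) at $t=1$, for all $\eps>0$. For $\eps\ge1/2$ only boundedness is claimed, and this follows from \eqref{Duh} and \eqref{mild}. So let $\eps<1/2$ and $\|f^{in}\|_X=1$.

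By \eqref{mild} and \eqref{Gron}, $\|\rho(t)\|_2\le C$ on $[0,1]$. The function $g=\rho\,Q_1(M)$ satisfies
\begin{equation}\label{gprop}
\rho_g=0\,,\qquad\int vg\dd v=\rho u\,,\qquad\|g(\cdot,v,t)\|_2\le CM(v)\,.
\end{equation}
By \eqref{Duh} and \eqref{mild}, the error $E=f_\eps-\rho M$ solves
$$
E(t)=R(t)+\frac1\eps\int_0^tS(t-s)Q_1(E)(s)\dd s\,,
$$
where $R=R^{in}+R^g$ with
$$
R^{in}(t)=S(t)f^{in}-MP_t\rho^{in}\,,\qquad R^g(t)=\int_0^t\left[\frac1\eps S(t-s)g(s)+M\nabla_x\cdot P_{t-s}(\rho u)(s)\right]\dd s\,.
$$
From $|Q_1(E)|\le K(M\rho_{|E|}+|E|)$ we get $\|Q_1(E)\|_*\le C\|E\|_*$. Since $Q_1$ conserves mass, \eqref{grad} gives $\|E-R\|_*\le C\ell_0\star\|E\|_*$. By \eqref{Gron},
\begin{equation}\label{stab}
\|E(1)\|_X\le\|R(1)\|_X+C\int_0^1(1-t)^{-1/\alpha}\|R(t)\|_*\dd t\,.
\end{equation}

\medskip\noindent{\it The initial datum.} Let $r=\eps t^{-1/\alpha}$. By the Cauchy--Schwarz inequality and \eqref{E1}, $\cN_{f^{in}}\le C\eta(\eps|k|)^{\alpha/2}\|\hat f^{in}(k,\cdot)\|_{L^2(\mathrm dv/M)}$. Lemma \ref{L1} and \eqref{E2} then give
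$$
\|H(t)f^{in}(\cdot,v)-P_t\rho^{in}\|_2\le C\left(\eta(r\la v\ra)+\eta(r)^{\alpha/2}+|D|\eta(r)^{2-\alpha}\right)\,.
$$
Using \eqref{E1}, $\kappa\le\alpha-1<\alpha/2$, and $\|f^{in}\|_*\le2/\eps$, we obtain
$$
\|R^{in}(t)\|_*\le C\eps^\kappa t^{-\kappa/\alpha}+2\eps^{-1}e^{-t/\vt}\,.
$$
By \eqref{E3}, the contribution of $R^{in}$ to \eqref{stab} is at most $C\eps^\kappa$.

\medskip\noindent{\it The source.} By \eqref{gprop},
$$
\left|\eps^{-1}y_g+ik\cdot\widehat{\rho u}\right|=\frac1\eps\left|\int\frac{(v\cdot\xi)^2}{1+iv\cdot\xi}\,\hat g\dd v\right|\le|k|\int|v|\,\eta(\eps|v||k|)|\hat g|\dd v\,.
$$
Also $\cN_g\le\eps|k|\Gamma$, where $\Gamma(k,t)=\int\la v\ra|\hat g|\dd v$ satisfies $\|\Gamma(t)\|_2\le C$. Hence Lemma \ref{L1} yields
\begin{equation}\label{Rg}
|\widehat{R^g}|\le C\left(R_0+MR_1+M\eta(\eps\la v\ra|k|)Z\right)\,,
\end{equation}
where, with $\hat g$ and $\Gamma$ evaluated at time $t-\tau$,
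\begin{align*}
R_0(k,v,t)&=\frac1\eps\int_0^te^{-\nu\tau/\vt}\big(|\hat g|+M\Gamma\big)\dd\tau\,,\qquad\quad Z(k,t)=\int_0^t|k|e^{-\nu\tau|k|^\alpha}\Gamma\dd\tau\,,\\
R_1(k,t)&=\int_0^t|k|e^{-\nu\tau|k|^\alpha}\int\la v\ra\big[\eta(\eps|k|)^\kappa+\eta(\eps\la v\ra|k|)\big]|\hat g|\dd v\dd\tau\,.
\end{align*}
By Plancherel's theorem the norms may be computed in the variable $k$. From \eqref{gprop}, $\|R_0(t)\|_*\le C\delta$.

By \eqref{E2}, \eqref{E1} and \eqref{gprop}, $R_1\le\int_0^t|k|e^{-\nu\tau|k|^\alpha}F(k,\tau)\dd\tau$ for a function $F$ with $\|F(\cdot,\tau)\|_2\le C\eta(\eps\tau^{-1/\alpha})^\kappa$. The integral $\int_0^\infty|k|^2e^{-2\nu\tau|k|^\alpha}\tau^{2/\alpha-1}\dd\tau$ is finite and independent of $k\ne0$. The Cauchy--Schwarz inequality in $\tau$ therefore gives
$$
\|R_1(t)\|_2^2\le C\int_0^1\tau^{1-2/\alpha}\eta(\eps\tau^{-1/\alpha})^{2\kappa}\dd\tau\le C\delta^2+C\eps^{2\kappa}\int_\vt^1\tau^{1-2(1+\kappa)/\alpha}\dd\tau\le C\omega(\eps)^2\,.
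$$

For the last term of \eqref{Rg}, put $z(r,t)=\|\eta(r|k|)Z(k,t)\|_{L^2(\mathrm dk)}$. By \eqref{E2},
$$
z(r,t)\le C\int_0^1\tau^{-1/\alpha}\eta(r\tau^{-1/\alpha})\dd\tau\le C\eta(r)^{\alpha-1}\,.
$$
As $M$ has a finite moment of order $2\alpha-2$, the $X$ norm of this term is at most $C\delta$. The other part of its norm is at most $\int\la v\ra Mz(\eps\la v\ra,t)\dd v$. The regions $|v|\le1$ and $|v|\ge1/\eps$ contribute $C\delta$. With $r=\eps|v|$, the remaining region contributes at most
\begin{align*}
C\delta\int_\eps^1z(r,t)r^{-\alpha}\dd r&\le C\delta|\log\eps|^{1/2}\left(\int_0^\infty z(r,t)^2r^{1-2\alpha}\dd r\right)^{1/2}\\
&=C\delta|\log\eps|^{1/2}\big\||k|^{\alpha-1}Z(t)\big\|_2\,.
\end{align*}
In \eqref{stab} only a time average of the last norm is needed. By the Cauchy--Schwarz inequality,
$$
\big(|k|^{\alpha-1}Z\big)^2\le C\int_0^t|k|^\alpha e^{-\nu(t-s)|k|^\alpha}\Gamma(k,s)^2\dd s\,.
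$$
Fubini's theorem and \eqref{E3}, with $\mu=\nu|k|^\alpha$, now give
$$
\int_0^1(1-t)^{-1/\alpha}\big\||k|^{\alpha-1}Z(t)\big\|_2^2\dd t\le C\int_0^1(1-s)^{-1/\alpha}\|\Gamma(s)\|_2^2\dd s\le C\,.
$$
The last term of \eqref{Rg} thus contributes at most $C\delta|\log\eps|^{1/2}\le C\omega(\eps)$ to \eqref{stab}. This proves (i).

\medskip\noindent{\it H\"older continuous kernels.} Fix $\sigma>0$ smaller than both $\alpha-1$ and the H\"older exponent. From \eqref{mild}, $\|\rho(t)\|_{H^\sigma}\le Ct^{-\sigma/\alpha}$. The function $Q_1(M)/M$ is bounded and uniformly H\"older continuous in $x$, so it is a multiplier on $H^\sigma$. Hence $\||k|^\sigma\hat g(\cdot,v,t)\|_2\le CM(v)t^{-\sigma/\alpha}$. By Minkowski's inequality, \eqref{E2} and \eqref{E1}, the last two terms of \eqref{Rg} have $\|\cdot\|_*$ norm at most
$$
C\int_0^t\tau^{-(1-\sigma)/\alpha}(\eps\tau^{-1/\alpha})^\kappa(t-\tau)^{-\sigma/\alpha}\dd\tau=C\eps^\kappa t^{1-(1+\kappa)/\alpha}\le C\eps^\kappa\,.
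$$
This proves (ii).

\medskip\noindent{\it Integrable data.} For $\delta K\le1$ the solution operator of \eqref{kin} preserves positivity and mass. That of \eqref{mild} preserves mass and is bounded from $L^1$ to $C([0,T];L^1)$. By linearity and density we may assume $0\le f^{in}\in X\cap L^1$. Then, for every $L>0$,
$$
\|f_\eps-\rho M\|_{L^1}=2\|(\rho M-f_\eps)_+\|_{L^1}\le CL^{N/2}\|f_\eps-\rho M\|_X+2\int_{|x|>L}|\rho|\dd x\,.
$$
The last term tends to zero as $L\to\infty$, uniformly on $[0,T]$. So (iii) follows from (i). \qed

\section{Lower bounds}

In this section we prove Theorem \ref{T2}. Let $\rho^{in}=|\varphi|^2$, where $\hat\varphi\ne0$ is smooth with compact support in $|k|<1/2$. We use the kernel \eqref{simple} with
$$
c(x,t)=\sum_{j=1}^J\one_{I_j}(1-t)\cos(2^jx_1)\,,\qquad I_j=\big(2^{-(j+1)\alpha},2^{-j\alpha}\big]\,,
$$
where $J=\infty$ for the first assertion and $J=1$ for the second. Since $u=0$, we have $\rho(t)=P_t\rho^{in}$. Let $\cK(k,\tau)$ be the symbol of $\phi\mapsto\eps^{-1}\rho_{S(\tau)(\phi\chi M)}$. By \eqref{Duh}, $\rho_\eps=\rho_{f_\eps}$ satisfies
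\begin{equation}\label{born}
\hat\rho_\eps(k,1)=\hat\rho_{S(1)f^{in}}(k)+\int_0^1\cK(k,\tau)\,\widehat{c\rho_\eps}(k,1-\tau)\dd\tau\,.
\end{equation}
Lemma \ref{L1}, integrated against $M$, gives
\begin{equation}\label{Kexp}
\cK=-\frac1\eps a_\chi(\eps k)e^{-a(\eps k)\tau/\vt}+O\left(|k|\eta(\eps|k|)e^{-\nu\tau|k|^\alpha}+\frac1\eps e^{-\nu\tau/\vt}\right)\,,
\end{equation}
where
$$
a_\chi(\xi)=\int\frac{(v\cdot\xi)^2}{1+(v\cdot\xi)^2}\chi M\dd v=m_0A|\xi|^\alpha+O(|\xi|^2)\,,\qquad|a_\chi|\le a\,.
$$
Since $|k|\eta(\eps|k|)\le\delta|k|^\alpha$, this implies $|\cK|\le C\delta/\tau$. Also $|\cK|\le1/\eps=\delta/\vt$. By Theorem \ref{T1}, replacing $\rho_\eps$ by $\rho$ in the integral in \eqref{born} causes an $L^2$ error of at most
$$
C\delta\int_0^1\frac{\omega(\eps s^{-1/\alpha})}{\vt+1-s}\dd s\le C\delta\,\omega(\eps)(1+|\log\eps|)=o(\delta)\,.
$$

Let $U_0$ and $U_{\pm j}$ be the open unit balls centred at $0$ and at $\pm k_j=(\pm2^j,0,\dots,0)$, $j\ge1$. They are pairwise disjoint. Both $\hat\rho(1)$ and the first term on the right of \eqref{born} vanish outside $U_0$. For $\tau\in I_j$, the function $\widehat{c\rho}(\cdot,1-\tau)$ vanishes outside $U_j\cup U_{-j}$.

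Let $1\le j\le J_\eps:=\min\{J,\lfloor\frac12\log_2(1/\eps)\rfloor\}$, $k\in U_j$ and $\tau\in I_j$. Then $\tau|k|^\alpha\le2^\alpha$, $\eps|k|\le2\eps^{1/2}$ and $\tau/\vt\ge\nu\eps^{-\alpha/2}$. Hence \eqref{Kexp} gives, uniformly in these variables,
$$
\cK=-(m_0A+o(1))\,\delta|k|^\alpha e^{-A\tau|k|^\alpha}\,,\qquad\mbox{so that}\quad\operatorname{Re}\cK\le-\nu\delta2^{j\alpha}\,.
$$
On $U_j$, the integral in \eqref{born} with $\rho$ in place of $\rho_\eps$ equals
$$
\frac12\hat\rho^{in}(k-k_j)\int_{I_j}\cK(k,\tau)e^{-A(1-\tau)|k-k_j|^\alpha}\dd\tau\,.
$$
Its $L^2(U_j)$ norm is therefore at least $\nu\delta$. On $U_0$, Lemma \ref{L1} and \eqref{aexp} give
$$
\hat\rho_{S(1)f^{in}}-\hat\rho(1)=\left(e^{-a(\eps k)/\vt}-e^{-A|k|^\alpha}+O(\eps)\right)\hat\rho^{in}=-\eps^{2-\alpha}\left(D|k|^2e^{-A|k|^\alpha}+o(1)\right)\hat\rho^{in}\,.
$$
Summing the squares over the disjoint balls, we obtain for small $\eps$
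$$
\|\rho_\eps(1)-\rho(1)\|_2\ge\nu\left(\delta J_\eps^{1/2}+|D|\eps^{2-\alpha}\right)-o(\delta)\,.
$$
This proves both assertions. \qed

\section{Rigorous asymptotics for unbounded $\Phi$}

In this section we prove Theorem \ref{T3}, by showing that truncating $\Phi$ changes $f_\eps$ little, uniformly for small $\eps$. Assume \eqref{LPS}. Then $1/q<1-1/\alpha$, and the kernel $\ell(t)=t^{1/q-1}$ satisfies, on $(0,T)$,
$$
\ell_0+\ell_{N/p}\le C\ell\,,\qquad e_\eps\star\ell\le C\ell\,.
$$
Put $\|\phi\|_\cap=\|\phi\|_1+\|\phi\|_{p'}$, $\fb(t)=1+\|b(t)\|_p$ and $\cV y=\ell\star(\fb y)$. By the inequalities of H\"older and of Hardy--Littlewood--Sobolev,
\begin{equation}\label{HLS}
\|\ell\star(hy)\|_{L^r(0,T)}\le C\|h\|_{L^q(0,T)}\|y\|_{L^r(0,T)}\,,\qquad q'<r<\infty\,.
\end{equation}
Split $(0,T)$ into finitely many intervals on which the $L^q$ norm of $\fb$ is small. Then $\cV$ is block triangular with arbitrarily small diagonal blocks, so its spectral radius on $L^r$ is zero. In particular, for nonnegative $y,y_0\in L^r(0,T)$,
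\begin{equation}\label{Gron2}
y\le y_0+C\cV y\qquad\mbox{implies}\qquad\|y\|_r\le C'\|y_0\|_r\,.
\end{equation}

We have $|u|\le C(1+b)$ and $\|\nabla G_t\|_\cap\le C\ell(t)$. Hence the Picard series for \eqref{mild} is dominated by $\sum_j(C\cV)^j\|P_t\rho^{in}\|_\cap$. Since $\|P_t\rho^{in}\|_\cap\le Ct^{-N/(\alpha p)}\|\rho^{in}\|_1$ and $q'<\alpha p/N$, this gives existence in the stated class and continuous dependence on $\rho^{in}\in L^1$. Uniqueness follows from \eqref{Gron2}.

It suffices to prove convergence, and $\rho\in C([0,T];L^1)$, for data
$$
0\le f^{in}\le\phi(x)M(v)\,,\qquad\phi\in L^1\cap L^\infty\,.
$$
Indeed, their differences are dense in $L^1$, and the limit equation inherits the $L^1$ contraction property from \eqref{kin}. For such data $\|\rho\|_\cap\in L^r(0,T)$ for all $r<\infty$. We fix $r$ so large that $1/r_1:=1/q+1/r<1-1/\alpha$. Then $\ell_0\in L^{r_1'}(0,T)$, and $\rho\in C([0,T];L^1)$ by \eqref{mild}.

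\medskip\noindent{\it Truncation.} Fix $\beta<\beta_1<\alpha-1$ and let $\psi=\la v\ra^{\beta_1}$. Given $0<\mu<1$, choose $L$ with $\|b\one_{b>L}\|_{L^qL^p}\le\mu$. Then choose $n\ge K$ with $(K+L)\la v\ra^\beta\la v'\ra^\beta\le n+\mu\psi\psi'$. With $\Phi^n=\min\{\Phi,n\}$ we get
$$
0\le\Psi:=\Phi-\Phi^n\le b_*\psi\psi'\,,\qquad b_*=\mu+b\one_{b>L}\,.
$$
The function $\fb_*(t)=\mu+\|(b\one_{b>L})(t)\|_p$ satisfies $\fb_*\le\fb$ and $\|\fb_*\|_q\le C\mu$. Let $Q^n$, $u^n$, $f^n$ and $\rho^n$ be the turning operator, the drift, and the kinetic and macroscopic solutions for $\Phi^n$. Below, the constants $C$ do not depend on $\mu$, $n$ or $\eps$. We take $\eps$ so small that $n\delta\le1/2$ and that terms with a factor $Cn\delta$ can be absorbed.

We use the norms
$$
[h]=\Big\|\int\la v\ra\psi|h|\dd v\Big\|_\cap\,,\qquad[h]_0=\Big\|\int\psi|h|\dd v\Big\|_\cap\,,
$$
and the additional collision frequency $\lambda=\int\Psi(v',v,x,t)M'\dd v'$. Since $\la v\ra\psi M$ is integrable,
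\begin{equation}\label{Qn}
\|Q^n(h)\|_{1,1}\le C\min\big\{\fb[h],\,n\|h\|_{1,1}\big\}\,,\qquad\|\lambda h\|_{1,1}\le C\fb_*[h]\,.
\end{equation}
For $\varphi=\varphi(x,t)$ let
$$
\cA\varphi(x,t)=\int_0^{t/\vt}e^{-z/2}\int\la v\ra\psi M\,|\varphi|(x-\eps zv,t-\vt z)\dd v\dd z\,.
$$
The inner integral is a convolution in $x$. Its kernel has $L^1$ norm $C$ and $L^{p'}$ norm $C(\eps z)^{-N/p}$. Since $\eps^{-1}e^{-z/2}(\eps z)^{-\sigma}\le C\ell_\sigma(\vt z)$ for $\sigma=0$ and $\sigma=N/p$, we have
\begin{equation}\label{A}
\|\cA\varphi\|_\cap\le Ce_\eps\star\|\varphi\|_\cap\,,\qquad\delta\|\cA\varphi\|_\cap\le C\ell\star\|\varphi\|_1\,.
\end{equation}
In the situation of Lemma \ref{L3}, we apply the first inequality to $\rho_{d^1}$ and the second to $\rho_{d^0}$. Together with \eqref{d1} this gives
\begin{equation}\label{Ad}
[d^1]\le\|\cA\rho_d\|_\cap\le C\ell\star e_\eps\star\|g\|_{1,1}\,.
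\end{equation}

\medskip\noindent{\it A uniform bound.} Write $f=f_\eps=f_a+f_b$. Both parts are transported and damped with the full collision frequency, which is at least $\frac12+\delta\lambda$. The part $f_a$ has the initial datum $f^{in}$ and the source $M\int(1+\delta\Phi^n)f'\dd v'\le2M\rho_f$. The part $f_b$ has zero initial datum and the source $\delta\Gamma$, where now
$$
\Gamma=M\int\Psi f'\dd v'\le b_*\psi M\int\psi'f'\dd v'\,.
$$
Let $m(t)=[f_a]+[f_b]_0$. Then $\|\rho_f\|_\cap\le m$ and $\|\Gamma\|_{1,1}\le C\fb_*m$. We integrate along characteristics, and for $f_b$ we use $\psi^2\le\la v\ra\psi$ and \eqref{A}. This yields
\begin{equation}\label{m1}
[f_a]\le C+2\|\cA\rho_f\|_\cap\,,\qquad[f_b]_0\le C\cV m\,.
\end{equation}
The same inequalities connect consecutive partial sums of the collision series. Since $e_\eps\le C_\eps\ell$, they give $m_{j+1}\le C+C_\eps\cV m_j$ with $m_0=0$. Hence $m\in L^r(0,T)$ for each fixed $\eps$.

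Along characteristics, $\vt\frac{\mathrm d}{\mathrm dt}f_b+\frac12f_b+\delta\lambda f_b\le\delta\Gamma$. Integrating this inequality gives
$$
\|f_b\|_{1,1}+\delta e_\eps\star\|\lambda f_b\|_{1,1}\le\delta e_\eps\star\|\Gamma\|_{1,1}\le C\delta e_\eps\star(\fb_*m)\,.
$$
We have $Q_1(f)=Q^n(f)+g_*$ with $g_*=\Gamma-\lambda f_a-\lambda f_b$. By \eqref{Qn} and $n\delta\le1/2$,
\begin{equation}\label{gstar}
e_\eps\star\|g_*\|_{1,1}\le Ce_\eps\star(\fb_*m)\,,\qquad\|Q^n(f)\|_{1,1}\le C\fb m+Ce_\eps\star(\fb m)\,.
\end{equation}
These estimates also show that all gain and loss terms are integrable. So $\int Q_1(f)\dd v=0$, and \eqref{Duh} holds. As $\rho_{S(t)f^{in}}\le\pi_t*\phi$, we obtain $\|\cA\rho_f\|_\cap\le C+C\cV m$ from \eqref{A}, \eqref{Ad} and \eqref{gstar}. Then \eqref{m1} and \eqref{Gron2} give
$$
\|m\|_r\le C\,.
$$

\medskip\noindent{\it Removing the truncation.} The difference $d=f-f^n$ is of the form considered in Lemma \ref{L3}, with $g=Q^n(d)+g_*$. Let $y=e_\eps\star\|g\|_{1,1}$ and $Y=\ell\star y$. Both are bounded for fixed $\eps$. By \eqref{Qn}, Lemma \ref{L3} and \eqref{Ad},
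$$
\|Q^n(d)\|_{1,1}\le Cn\|d^0\|_{1,1}+C\fb[d^1]\le Cn\delta y+C\fb Y\,.
$$
With \eqref{gstar} this gives
\begin{equation}\label{yineq}
y\le Ce_\eps\star\left(\fb_*m+\fb Y+n\delta y\right)\,.
\end{equation}
We convolve with $\ell$ and absorb the last term, obtaining $Y\le C\ell\star(\fb_*m)+C\cV Y$. By \eqref{HLS} and \eqref{Gron2}, $\|Y\|_r\le C\mu$. Next we use $\delta e_\eps+\ell_0\star e_\eps\le C\ell_0$ in \eqref{yineq}, and again absorb the last term. By Lemma \ref{L3},
$$
\|d(t)\|_{L^1}\le C(\delta y+\ell_0\star y)\le C\ell_0\star(\fb_*m+\fb Y)\le C\|\fb_*m+\fb Y\|_{r_1}\le C\mu\,.
$$

For the limit equation we have $|u^n|\le C(1+b)$ and $|u-u^n|\le Cb_*$. By \eqref{mild}, $\tilde Y=\|\rho-\rho^n\|_\cap$ satisfies $\tilde Y\le C\ell\star(\fb_*\|\rho\|_\cap)+C\cV\tilde Y$. Hence $\|\tilde Y\|_r\le C\mu$, and
$$
\|\rho-\rho^n\|_1\le C\ell_0\star\big(\fb_*\|\rho\|_\cap+\fb\tilde Y\big)\le C\mu\,.
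$$
Theorem \ref{T1} (iii) applies to $\Phi^n$. For every $t_0>0$ we conclude that
$$
\limsup_{\eps\to0}\ \sup_{t_0\le t\le T}\|f_\eps(t)-\rho(t)M\|_{L^1}\le C\mu\,.
$$
Since $\mu$ is arbitrary, convergence follows.

\medskip\noindent{\it The supercritical case.} If \eqref{LPS} is violated, there is $0<\sigma<1/\alpha$ with $\sigma(1+N/p)>1-1/q$. For $t<T$ put
$$
L(t)=L_0(T-t)^\sigma\,,\qquad u=\frac{\dot L}{L}\,x\,\one_{|x|<L}\,,\qquad\Phi=\frac1B\left(|u|+u\cdot\frac v{|v|}\right)\,,
$$
with $B=\frac1N\int|v|M\dd v$. This kernel produces the drift $u$, and $0\le\Phi\le b:=2|u|/B$. The norm $\|b(t)\|_p=C(T-t)^{\sigma(1+N/p)-1}$ belongs to $L^q(0,T)$.

Let $f^{in}$ be a probability density. The kernel is bounded away from $t=T$, so $f_\eps(t)\to\rho(t)M$ for $0<t<T$, and $\rho(t)$ is a probability density. Let $0\le\varphi\le1$ be smooth, supported in the unit ball, and equal to one near the origin. The function $\varphi(x/L(t))$ is transported by $u$, and therefore
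$$
\frac{\mathrm d}{\mathrm dt}\int\rho\,\varphi(x/L)\dd x\ge-A\|(-\Delta)^{\alpha/2}\varphi\|_\infty L^{-\alpha}\,.
$$
The right hand side is integrable because $\sigma\alpha<1$. For large $L_0$ it follows that $\int_{|x|<L(t)}\rho\dd x\ge1/2$ for all $t<T$.

On the other hand, $\|\Phi(t)\|_\infty$ is integrable on $(0,T)$. Hence $f_\eps\in C([0,T];L^1)$, and $\int_{|x|<L(t)}\rho_{f_\eps}\dd x\to0$ as $t\to T$. Thus $\sup_{T/2\le t<T}\|f_\eps(t)-\rho(t)M\|_{L^1}\ge1/2$ for every $\eps$. \qed

\section{Rigorous asymptotics for self-consistent $c$}

In this section we prove Theorem \ref{T4}. Let $\Pi$ be the projection of $\R^N$ onto the closed ball about the origin of radius
$$
L=1+\|W\|_1\left(2\|f^{in}/M\|_\infty+\|\rho\|_\infty\right)\,.
$$
We first replace $\Phi(v,v',c)$ by the bounded kernel $\Phi(v,v',\Pi c)$. For any prescribed field $c$, \eqref{Duh} and Lemma \ref{L3} give
$$
\|f_\eps/M\|_\infty\le\|f^{in}/M\|_\infty+C\ell_0\star\|f_\eps/M\|_\infty\,.
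$$
Hence $\|f_\eps/M\|_\infty\le C$ on $[0,T]$, and $\|f_\eps/M\|_\infty\le2\|f^{in}/M\|_\infty$ on some $[0,t_0]$. Here $C$ and $t_0>0$ are independent of $\eps$ and $c$. By this bound, the solutions for two fields $c_1$ and $c_2$ differ in $X$ by at most $C_\eps\int_0^t\|c_1-c_2\|_2\dd s$. Picard iteration therefore gives a unique solution $f_\eps$ on $[0,T]$ of the truncated problem with $c=W*\rho_\eps$, where $\rho_\eps=\rho_{f_\eps}$.

Let $\bar\rho$ solve the linear equation \eqref{mild} with the drift $\bar u=u(\Pi(W*\rho_\eps))$. The constant in Theorem \ref{T1} (i) depends on the kernel only through its bound, so
$$
\|f_\eps(t)-\bar\rho(t)M\|_X\le C\omega(\eps t^{-1/\alpha})\le Ct^{-\kappa/\alpha}\omega(\eps)\,.
$$
Write $\bar\rho\bar u-\rho u=(\bar\rho-\rho)\bar u+\rho(\bar u-u)$, and note that $\|\bar u-u\|_2\le C\|\rho_\eps-\rho\|_2$. Then \eqref{mild} gives
$$
\|\bar\rho-\rho\|_2\le C\ell_0\star\big(\|\bar\rho-\rho\|_2+\|\rho_\eps-\bar\rho\|_2\big)\,.
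$$
By \eqref{Gron} and $\kappa\le\alpha-1$, $\|\bar\rho-\rho\|_2\le C\omega(\eps)$. This proves the asserted estimate for the truncated problem.

It remains to show that the truncation is inactive for small $\eps$. On $[0,t_0]$ this follows from the choice of $L$. On $[t_0,T]$, the difference $\rho_\eps-\rho$ is bounded in $L^\infty$ and tends to zero in $L^2$, uniformly in time. Splitting $W$ into a part in $L^2$ and a part with small $L^1$ norm shows that $W*(\rho_\eps-\rho)\to0$ uniformly. Hence $|W*\rho_\eps|\le L$ for small $\eps$, and $f_\eps$ solves the original problem. Finally, any two solutions with $f_\eps/M$ bounded solve the same truncated problem for a sufficiently large radius, and so they coincide. \qed

\end{document}
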